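\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[A short proof of the monotonicity principle]{A short proof of the monotonicity principle for optimal Skorokhod embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{monotonicity principle} of Beiglb\"ock, Cox and Huesmann says that an optimal solution of the Skorokhod embedding problem is carried by a set of paths which gives rise to no stop-go pair. It holds for every Borel cost for which the problem is well posed.

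We give a short proof in this generality. Randomized stopping times are described by one linear equation, so that an exchange of paths can be checked by inspection. Exceptional paths are removed with a capacity which ignores the filtration; adaptedness enters only on compact sets, through the Hahn--Banach theorem and Doob's maximal inequality. No transport duality, minimax theorem or section theorem is used. The relative and the secondary forms of the principle follow from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Fix a centered probability $\mu$ on $\R$ with finite variance, and a Brownian motion $B$ with $B_0=0$. A stopping time $\tau$ solves the Skorokhod embedding problem if
\begin{equation}\label{SEP}\tag{SEP}
B_\tau\sim\mu\quad\text{and}\quad \E[\tau]<\infty .
\end{equation}
Many solutions are known, see \cite{Ob04}, and several of them minimize a cost. Beiglb\"ock, Cox and Huesmann \cite{BCH} derived these optimal solutions from a single geometric principle. The purpose of this article is to prove that principle by a simpler argument, under the same hypotheses.

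\subsection{A guiding example}
Suppose that we wish to minimize $\E[\tau^2]$. Imagine that one path is stopped at level $x$ at time $t$, while a second path passes through $x$ at a time $s>t$ and runs for a further time $\sigma$. Stop the second path at time $s$ and attach its future to the first. The two terminal values are merely exchanged, and the expected cost falls by $2(s-t)\E[\sigma]$. One therefore expects that a minimizer stops on entering a barrier in space-time, as Root's embedding \cite{Ro69} does. This heuristic is due to Hobson \cite{Ho11}. What makes it hard to justify is that individual paths have probability zero.

\subsection{The optimization problem}
We work on a stochastic basis $(\Omega,\G,(\G_t)_{t\ge0},\P)$ on which $B$ is a $(\G_t)$-Brownian motion and which carries a $\G_0$-measurable uniform random variable $U$, independent of $B$. Let
\[
S=\{(f,s): s\ge0,\ f\in C([0,s]),\ f(0)=0\}
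\]
be the Polish space of stopped paths. For $p=(f,s)\in S$ we write $|p|=s$ for the length and $e(p)=f(s)$ for the endpoint. The initial segment of a path $\omega$ is $r(\omega,t)=(\omega|_{[0,t]},t)$, and $p\oplus q$ is the path which follows $p$ and then the increments of $q$. Given a Borel function $\gamma:S\to\R$, consider
\begin{equation}\label{Opt}\tag{OptSEP}
\inf\big\{\E[\gamma(r(B,\tau))]:\tau\text{ solves \eqref{SEP}}\big\}.
\end{equation}
The problem is \emph{well posed} if the expectation exists in $(-\infty,\infty]$ for every solution of \eqref{SEP} and is finite for at least one.

\subsection{The monotonicity principle}

\begin{definition}\label{def:SG}
A pair $(p,q)\in S\times S$ with $e(p)=e(q)$ is a \emph{stop-go pair} if
\begin{equation}\label{eq:SG}
\E\big[\gamma(p\oplus r(B,\sigma))\big]+\gamma(q)\ >\ \gamma(p)+\E\big[\gamma(q\oplus r(B,\sigma))\big]
\end{equation}
for each stopping time $\sigma$ of the natural filtration of $B$ such that $0<\E[\sigma]<\infty$, both sides are defined, and the left side is finite. The set of stop-go pairs is denoted by $\SG$.
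\end{definition}

For $\Gamma\subseteq S$ let $\Gamma^<$ be the set of proper initial segments of elements of $\Gamma$. The result to be proved is \cite[Theorem 1.3]{BCH}.

\begin{theorem}[Monotonicity Principle]\label{thm:main}
Let $\gamma:S\to\R$ be Borel, let \eqref{Opt} be well posed, and let $\tau$ be a minimizer. Then there is a Borel set $\Gamma\subseteq S$ such that $r(B,\tau)\in\Gamma$ almost surely and
\[
\SG\cap(\Gamma^<\times\Gamma)=\emptyset .
\]
\end{theorem}

We keep the plan of \cite{BCH}. First, a nonzero measure on bad pairs of paths, suitably dominated, would improve $\tau$. Second, a set of pairs which carries no such measure can be avoided by discarding null sets. Each step is shortened by one observation.

\begin{enumerate}
\item \emph{Stopping is a linear equation.} A probability on $S$ is the law of a stopped Brownian path exactly when appending an independent Brownian motion turns it into Wiener measure. The exchange of paths then consists of adding two measures and subtracting two others. In \cite{BCH} two auxiliary randomized stopping times are constructed, and conditional stopping times are controlled separately by the section theorem.

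\item \emph{The capacity need not be adapted.} In \cite{BCH} the second step rests on a capacity built from lower semicontinuous martingales. Its analysis takes Monge--Kantorovich duality, a minimax theorem, a Koml\'os-type lemma and the section theorem. We use the classical capacity of covers by sets, which needs only inclusion--exclusion. On a compact set, Doob's inequality compares it with a sublinear functional defined by martingales, and the Hahn--Banach theorem then yields an adapted measure directly.
\end{enumerate}

Besides textbook measure theory and martingale theory, we quote two results: the predictability of Brownian stopping times, stated in Section \ref{ss:laws}, and Choquet's capacitability theorem, stated in Section \ref{ss:cover}. Both are also used in \cite{BCH}. No result of \cite{BCH} is assumed.

\subsection{Background}
Guo, Tan and Touzi \cite{GTT} gave a second proof of the monotonicity principle, based on the section theorem. They assume that there is no duality gap, which is known in their setting for costs that are bounded on one side and semicontinuous in time. Ghoussoub, Kim and Palmer \cite[Appendix B]{GKP} deduce a version for regular costs from dual attainment. Beiglb\"ock, Nutz and Stebegg \cite{BNS} establish a relaxed duality for nonnegative Borel rewards and obtain a different, complementary principle. The original scheme has been carried over to distribution-constrained stopping in \cite{BEES} and to several marginals in \cite{BCH2}.

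Several of our ingredients have a history. Testing a pair against the optimizer's own continuation is an idea of \cite{BCH}, as is the passage from martingales to sets at the price of a factor $2$. An additive replacement of branches appears in the Gardener's Lemma of \cite[Lemma 6.14]{BEES}. Lemma \ref{lem:laws} is a variant of the descriptions of randomized stopping times in \cite[Section 3.2]{BCH}, and is close in spirit to \cite{KM,NY}. The capacity of covers comes from the marginal problem, see Kellerer \cite{Ke84} and Haydon and Shulman \cite{HS}. It is called proper thickness in \cite{VZP}, and Kellerer's theory was applied to cyclical monotonicity in \cite{BGMS}. Lemma \ref{lem:cap} is thus known; we prove it by a standard submodularity argument. Producing measures with prescribed bounds from the Hahn--Banach theorem goes back to Strassen \cite{St65}. What we add is the combination described in (1) and (2), and in particular Lemma \ref{lem:HB}, which passes directly from the unadapted capacity to an adapted measure.

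\subsection{Outline of the article}
Section \ref{sec:prel} describes the laws of stopped paths and their continuations. Section \ref{sec:mp} proves Theorem \ref{thm:main}, together with its relative and secondary versions \cite[Theorems 5.7 and 6.4]{BCH}. We do not discuss the extension to Feller processes in \cite[Section 7]{BCH}.

\subsection{Notation}
\begin{itemize}
\item $C$ is the space of continuous paths $\R_+\to\R$ starting at $0$, with locally uniform convergence, canonical filtration $(\F^0_t)$ and Wiener measure $\W$.
\item $\Leb$ is Lebesgue measure on $[0,1]$, and $\HH_t=\mathcal B([0,1])\otimes\F^0_t$.
\item For $p\in S$, $\W_p$ is the law of $p\oplus\omega\in C$ when $\omega$ has law $\W$.
\item $\nu(\varphi)$ stands for $\int\varphi\,d\nu$, and $\varphi^-=\max(-\varphi,0)$.
\end{itemize}

\section{Preliminaries on stopping times}\label{sec:prel}

For bounded Borel $\varphi:C\to\R$, the Markov property shows that
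\begin{equation}\label{eq:mart}
\varphi_t(\omega):=\W_{r(\omega,t)}(\varphi)
\end{equation}
is a version of $\E_\W[\varphi\,|\,\F^0_t]$. If $\varphi$ is continuous, then $\varphi_t(\omega)$ is jointly continuous in $(\omega,t)$, by dominated convergence. By the strong Markov property, every $p\in S$ and every a.s.\ finite $(\F_t^0)$-stopping time $\sigma$ satisfy
\begin{equation}\label{eq:SM}
\int \W_{p\oplus r(\omega,\sigma(\omega))}\,\W(d\omega)=\W_p .
\end{equation}

\subsection{Laws of stopped paths}\label{ss:laws}
A \emph{rule} is an $(\HH_t)$-stopping time $\theta:[0,1]\times C\to[0,\infty]$ which is $\Leb\otimes\W$-a.s.\ finite. We need the following standard fact: \emph{each stopping time of the usual augmentation of $(\HH_t)$ is a.s.\ equal to an $(\HH_t)$-stopping time.} Indeed, the filtration is generated by the continuous Feller process $(u,\omega_t)$, so such a time is predictable \cite[Section VI.15]{RW}, and predictable times have versions in the unaugmented filtration \cite[Theorem IV.78]{DM}.

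\begin{lemma}\label{lem:laws}
For a probability $\eta$ on $S$ the following are equivalent:
\begin{enumerate}
\item $\eta$ is the law of $r(B,\tau)$ for an a.s.\ finite $(\G_t)$-stopping time $\tau$.
\item $\int\W_p\,\eta(dp)=\W$.
\item $\eta$ is the law of $r(\omega,\theta(u,\omega))$ under $\Leb\otimes\W$ for some rule $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strong Markov property gives (1)$\Rightarrow$(2), and $\tau=\theta(U,B)$ gives (3)$\Rightarrow$(1).

Assume (2). Under $\eta(dp)\W(d\omega)$ put $X=p\oplus\omega$ and $T=|p|$, so that $X\sim\W$ and $r(X,T)\sim\eta$. Let $t\mapsto F_t(X)$ be a regular conditional distribution function of $T$ given $X$. If $\varphi$ is bounded and Borel and $|p|\le t$, then $\W_p(\varphi)=\W_p(\varphi_t)$ by \eqref{eq:SM} with $\sigma=t-|p|$. Integrating over $\{|p|\le t\}$ we get
\[
\W(\varphi F_t)=\W(\varphi_tF_t)=\W\big(\varphi\,\E_\W[F_t\,|\,\F^0_t]\big).
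\]
So $F_t$ is a.s.\ equal to an $\F^0_t$-measurable function. Put $\theta(u,\omega)=\inf\{t:F_t(\omega)\ge u\}$. Since $\{\theta\le t\}=\{u\le F_t\}$, this is a stopping time of the augmented filtration, and $(\omega,\theta)$ has the law of $(X,T)$. An a.s.\ equal $(\HH_t)$-stopping time is the required rule.
\end{proof}

\subsection{Continuations}\label{ss:cont}
Let $\theta$ be a rule and $\eta$ the corresponding law. Whether $\theta(u,\omega)>t$ depends only on $u$ and $r(\omega,t)$. Hence
\[
I_p=\{u:\theta(u,p\oplus\omega)>|p|\},\qquad a(p)=\Leb(I_p)
\]
do not depend on $\omega$. We think of $a(p)$ as the probability of running past $p$. For $u\in I_p$,
\[
\sigma=\sigma_{p,u}(\omega):=\theta(u,p\oplus\omega)-|p|
\]
is a strictly positive $(\F^0_t)$-stopping time. The \emph{continuation} of $p$ is the path $h=r(\omega,\sigma)$; where $\sigma=\infty$ we let $h$ be the path of length $0$. These objects are jointly Borel in $(p,u,\omega)$, and
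\begin{equation}\label{eq:cont}
p\oplus h=r\big(p\oplus\omega,\theta(u,p\oplus\omega)\big)\qquad\text{on }\{\sigma<\infty\}.
\end{equation}
If $a(p)>0$, we write $\E_p$ for the expectation when $u$ is uniform on $I_p$ and $\omega\sim\W$ is independent of $u$.

Let $\Gamma_0$ be the Borel set of those $(g,t)\in S$ with $a(r(g,s))>0$ for all rational $s\in[0,t)$. The function $a(r(\omega,s))=\Leb\{u:\theta(u,\omega)>s\}$ is nonincreasing in $s$. For fixed $s$, the event $\{\theta(u,\omega)>s,\ a(r(\omega,s))=0\}$ is null by Fubini's theorem. Therefore
\begin{equation}\label{eq:alive}
\eta(\Gamma_0)=1\qquad\text{and}\qquad a>0\ \text{ on }\Gamma_0^< .
\end{equation}

\section{The monotonicity principle}\label{sec:mp}

Throughout this section $\tau$ solves \eqref{SEP}, $\eta$ is the law of $r(B,\tau)$, and $\theta$ is any rule which represents $\eta$ as in Lemma \ref{lem:laws}. We first state the two steps of the argument and deduce Theorem \ref{thm:main} from them. Their proofs follow in Sections \ref{ss:swap} and \ref{ss:cover}.

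\begin{definition}\label{def:stable}
Let $D=\{(p,q)\in S\times S: a(p)>0,\ e(p)=e(q)\}$. For Borel $\beta:S\to\R$, a pair $(p,q)\in D$ is \emph{$\beta$-regular} if
\[
\E_p\big[\sigma+|\beta(p\oplus h)|+\beta^-(q\oplus h)\big]<\infty .
\]
In this case we set
\begin{equation}\label{eq:Delta}
\Delta_\beta(p,q)=\E_p\big[\beta(p)+\beta(q\oplus h)-\beta(p\oplus h)-\beta(q)\big]\in(-\infty,\infty].
\end{equation}
The pair is \emph{stable} if it is $\gamma$-regular and $\Delta_\gamma(p,q)\ge0$.
\end{definition}

Thus $\Delta_\beta$ is the change in cost when the continuation of $p$ is handed over to $q$. By Fubini's theorem, regularity and stability are Borel conditions. We shall prove the following strengthening of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:rel}
If \eqref{Opt} is well posed and $\tau$ is a minimizer, there is a Borel set $\Gamma\subseteq \Gamma_0$ with $\eta(\Gamma)=1$ such that every $(p,q)\in\Gamma^<\times\Gamma$ with $e(p)=e(q)$ is stable.
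\end{theorem}

Call a measure $m$ on $S\times S$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\int\W_p\,m(dp,dq)\le\W\qquad\text{and}\qquad m(S\times\cdot\,)\le\eta .
\end{equation}
The first proposition carries out the exchange of paths along such a measure. The second says that admissible measures detect every set of pairs which cannot be avoided.

\begin{proposition}\label{prop:swap}
Let $m$ be admissible and concentrated on $D$. Then \eqref{SEP} has a solution $\tau'$ such that the law $\eta'$ of $r(B,\tau')$ has the following property. If $\beta:S\to\R$ is Borel and $\eta(|\beta|)+\eta'(\beta^-)<\infty$, then $m$-almost every pair is $\beta$-regular and
\begin{equation}\label{eq:gain}
\eta'(\beta)-\eta(\beta)=\frac12\int a(p)\,\Delta_\beta(p,q)\,m(dp,dq).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:cover}
Let $E\subseteq S\times S$ be a Borel set on which no nonzero admissible measure is concentrated. Then $E\cap(\Gamma^<\times\Gamma)=\emptyset$ for some Borel set $\Gamma\subseteq S$ with $\eta(\Gamma)=1$.
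\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Let $E$ be the set of pairs in $D$ which are not stable. Suppose that $m\ne0$ is admissible and concentrated on $E$, and take $\tau'$ from Proposition \ref{prop:swap}. Well-posedness and the optimality of $\tau$ give $\eta(|\gamma|)+\eta'(\gamma^-)<\infty$. So $m$-almost every pair is $\gamma$-regular and, not being stable, has $\Delta_\gamma<0$. By \eqref{eq:gain}, $\eta'(\gamma)<\eta(\gamma)$, a contradiction. Hence Proposition \ref{prop:cover} applies to $E$. Intersect the resulting set with $\Gamma_0$ and use \eqref{eq:alive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that a stable pair $(p,q)$ is not in $\SG$. By regularity, for almost every $u\in I_p$ the stopping time $\sigma_{p,u}(B)$ is among those tested in Definition \ref{def:SG}. Let $d_\gamma(u)$ be the right side minus the left side of \eqref{eq:SG} for this stopping time. The average of $d_\gamma$ over $I_p$ is $\Delta_\gamma(p,q)\ge0$. So $d_\gamma(u)\ge0$ on a set of positive measure, and for such $u$ the inequality \eqref{eq:SG} fails.
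\end{proof}

\begin{remark}
In the notation of \cite{BCH}, let $\xi$ be an optimal randomized stopping time with distribution function $A^\xi$, and choose $\theta(u,\omega)=\inf\{t:A^\xi(r(\omega,t))\ge u\}$. Then $a=1-A^\xi$, and the law of $(\omega,\sigma)$ under $\E_p$ is the conditional stopping time $\xi^p$. A stable pair is not a stop-go pair relative to $\xi$. Thus Theorem \ref{thm:rel} contains \cite[Theorem 5.7]{BCH}.
\end{remark}

\subsection{Proof of Proposition \ref{prop:swap}}\label{ss:swap}
Consider the finite measure
\[
\Pi(dp,dq,du,d\omega)=\tfrac12\,m(dp,dq)\,\1_{I_p}(u)\,du\,\W(d\omega),
\]
and write $\Pi_X$ for its image under a map $X$. By \eqref{eq:adm},
\[
\Pi_q\le\tfrac12\eta\qquad\text{and}\qquad\Pi_{(u,\,p\oplus\omega)}\le\tfrac12\,\Leb\otimes\W .
\]
The second bound shows that $\sigma<\infty$ holds $\Pi$-a.e.\ and, by \eqref{eq:cont}, that $\Pi_{p\oplus h}\le\frac12\eta$. Consequently
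\[
\eta':=\eta-\Pi_{p\oplus h}-\Pi_q+\Pi_p+\Pi_{q\oplus h}
\]
is a probability, and $\eta'\ge\Pi_p+\Pi_{q\oplus h}$.

For almost every $(p,q,u)$ the stopping time $\sigma_{p,u}$ is $\W$-a.s.\ finite. Applying \eqref{eq:SM} to $p$ and to $q$, we find
\[
\int\W_{p\oplus h}\,d\Pi=\int\W_p\,d\Pi,\qquad\int\W_{q\oplus h}\,d\Pi=\int\W_q\,d\Pi .
\]
So $\eta'$ inherits condition (2) of Lemma \ref{lem:laws} from $\eta$, and is the law of $r(B,\tau')$ for some $(\G_t)$-stopping time $\tau'$.

Now let $\eta(|\beta|)+\eta'(\beta^-)<\infty$. The bounds above show that $\beta(p\oplus h)$, $\beta(q)$, $\beta^-(p)$ and $\beta^-(q\oplus h)$ are $\Pi$-integrable. So is $\sigma$, because $\sigma\le|p\oplus h|$ a.e.\ and $\E[\tau]<\infty$. As $a>0$ holds $m$-a.e., it follows that $m$-almost every pair is $\beta$-regular. Moreover
\[
\eta'(\beta)-\eta(\beta)=\int\big[\beta(p)+\beta(q\oplus h)-\beta(p\oplus h)-\beta(q)\big]\,d\Pi ,
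\]
where the integrand has integrable negative part. Fubini's theorem gives \eqref{eq:gain}.

The last integrand vanishes if $\beta(p)=|p|$. Since $e(p)=e(q)$, it also vanishes if $\beta$ is a bounded function of the endpoint. Hence $\E[\tau']=\E[\tau]$ and $B_{\tau'}\sim\mu$, so $\tau'$ solves \eqref{SEP}.\qed

\subsection{Proof of Proposition \ref{prop:cover}}\label{ss:cover}
Let $Z=C\times\R_+\times S$ and define $R:Z\to S\times S$ by $R(\omega,s,q)=(r(\omega,s),q)$. A pair of Borel sets $M\subseteq C$, $N\subseteq S$ \emph{covers} a set $A\subseteq Z$ if each $(\omega,s,q)\in A$ has $\omega\in M$ or $q\in N$. The \emph{weight} of the cover is $\W(M)+\eta(N)$. Let $c(A)\in[0,1]$ be the infimum of the weights of covers of $A$. Neither the time $s$ nor the filtration plays a role in this definition.

We use Choquet's theorem in the following form \cite[Definition 30.1, Theorem 30.13]{Kechris}. \emph{Let $c$ be a monotone $[0,1]$-valued function on the subsets of a Polish space. Suppose that $c(A_n)\uparrow c(A)$ whenever $A_n\uparrow A$, and that $c(K)=\inf\{c(O):O\supseteq K\text{ open}\}$ for compact $K$. Then $c(A)=\sup\{c(K):K\subseteq A\text{ compact}\}$ for every Borel set $A$.}

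\begin{lemma}\label{lem:cap}
The function $c$ satisfies the hypotheses of Choquet's theorem, and the infimum defining $c(A)$ is attained.
\end{lemma}

\begin{proof}
Monotonicity is clear. The condition on compact sets holds because $M$ and $N$ can be enlarged to open sets with an arbitrarily small increase in weight. For the remaining claims, let $A_n\uparrow A$ and $\ell=\lim c(A_n)$. It suffices to find a cover of $A$ of weight at most $\ell$; attainment is the case $A_n=A$.

Choose covers $(M_n,N_n)$ of $A_n$ of weight at most $c(A_n)+2^{-n}$. For $n\le k$ the sets
\[
M_{n,k}=M_n\cap\dots\cap M_k,\qquad N_{n,k}=N_n\cup\dots\cup N_k
\]
cover $A_n$; call their weight $w_{n,k}$. For $n<k$ the pair $(M_n\cup M_{n+1,k},\,N_n\cap N_{n+1,k})$ also covers $A_n$. By inclusion--exclusion its weight is $w_{n,n}+w_{n+1,k}-w_{n,k}$. This number is at least $c(A_n)$, so $w_{n,k}\le w_{n+1,k}+2^{-n}$. Iterating, we obtain $w_{n,k}\le\ell+2^{1-n}$. Let $k\to\infty$ and then $n\to\infty$. The pair $(\liminf M_n,\limsup N_n)$ has weight at most $\ell$, and it covers $A$.
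\end{proof}

The next lemma is where adaptedness comes in.

\begin{lemma}\label{lem:HB}
Every nonempty compact set $K\subseteq Z$ carries a measure $\pi$ of mass at least $c(K)/2$ whose image under $R$ is admissible.
\end{lemma}

\begin{proof}
For a continuous function $v:K\to\R$, let $\rho(v)$ be the infimum of $\W(\varphi)+\eta(\psi)$ over all nonnegative $\varphi\in C_b(C)$ and $\psi\in C_b(S)$ such that, in the notation \eqref{eq:mart},
\begin{equation}\label{eq:dom}
v(\omega,s,q)\le\varphi_s(\omega)+\psi(q)\qquad\text{on }K.
\end{equation}
The functional $\rho$ is finite, nonnegative and sublinear, and $\rho(v)=0$ if $v\le0$.

If \eqref{eq:dom} holds with $v=1$, then $M=\{\sup_s\varphi_s>1/2\}$ and $N=\{\psi\ge1/2\}$ cover $K$. As $(\varphi_s)$ is a continuous nonnegative martingale, Doob's maximal inequality gives $\W(M)\le2\W(\varphi)$. Also $\eta(N)\le2\eta(\psi)$. Hence $\rho(1)\ge c(K)/2$.

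By the Hahn--Banach theorem there is a linear functional $\Lambda\le\rho$ with $\Lambda(1)=\rho(1)$. It is positive, since $\Lambda(-v)\le\rho(-v)=0$ for $v\ge0$. By the Riesz representation theorem it is given by a measure $\pi$ on $K$, of mass $\rho(1)$. For nonnegative $\varphi\in C_b(C)$ and $\psi\in C_b(S)$, the functions $\varphi_s(\omega)$ and $\psi(q)$ are continuous on $K$, so $\Lambda\le\rho$ yields
\[
\int\W_{r(\omega,s)}(\varphi)\,d\pi\le\W(\varphi),\qquad\int\psi(q)\,d\pi\le\eta(\psi).
\]
These are the inequalities \eqref{eq:adm} for the image of $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
By Lemma \ref{lem:HB} and the hypothesis, $c(K)=0$ for each compact $K\subseteq R^{-1}(E)$. By Choquet's theorem and Lemma \ref{lem:cap}, the Borel set $R^{-1}(E)$ has a cover $(M,N)$ with $\W(M)=\eta(N)=0$. Put
\[
\Gamma=\{q\in S\setminus N:\W_q(M)=0\}.
\]
This set is Borel, and $\eta(\Gamma)=1$ because $\int\W_q(M)\,\eta(dq)=\W(M)=0$. Each element of $\Gamma$ extends to a path outside $M$. So each $p\in\Gamma^<$ has the form $r(\omega,s)$ with $\omega\notin M$. If $q\in\Gamma$, then also $q\notin N$, and therefore $(p,q)\notin E$.
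\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Secondary minimization}
Several applications in \cite{BCH} minimize a second Borel cost $\tilde\gamma$ among the minimizers of \eqref{Opt}. This problem is \emph{well posed} if \eqref{Opt} is, and if the expected $\tilde\gamma$-cost exists in $(-\infty,\infty]$ for all these minimizers and is finite for one of them. A pair $(p,q)$ with $e(p)=e(q)$ is a \emph{secondary stop-go pair} if, for every stopping time $\sigma$ of the natural filtration with $0<\E[\sigma]<\infty$,
\begin{enumerate}
\item[(i)] \eqref{eq:SG} holds with $\ge$ in place of $>$, and
\item[(ii)] in case of equality in (i), \eqref{eq:SG} holds with $\tilde\gamma$ in place of $\gamma$.
\end{enumerate}
Each inequality is required only when both sides are defined and the left side is finite. We recover \cite[Theorem 6.4]{BCH}.

\begin{theorem}
If the secondary problem is well posed and $\tau$ solves it, there is a Borel set $\Gamma$ with $\eta(\Gamma)=1$ such that $\Gamma^<\times\Gamma$ contains no secondary stop-go pair.
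\end{theorem}

\begin{proof}
Call a pair \emph{good} if it is stable and, in case $\Delta_\gamma=0$, is also $\tilde\gamma$-regular with $\Delta_{\tilde\gamma}\ge0$. Let $E$ be the Borel set of pairs in $D$ which are not good. Suppose that $m\neq0$ is admissible and concentrated on $E$, and take $\tau'$ from Proposition \ref{prop:swap}. Almost every pair is $\gamma$-regular and has $\Delta_\gamma\le0$. By \eqref{eq:gain} and optimality, $\Delta_\gamma=0$ a.e.\ and $\tau'$ minimizes \eqref{Opt}. Thus \eqref{eq:gain} applies to $\tilde\gamma$ as well. Almost every pair is then $\tilde\gamma$-regular and has $\Delta_{\tilde\gamma}<0$, which contradicts the choice of $\tau$. By Proposition \ref{prop:cover} and \eqref{eq:alive}, there is a Borel set $\Gamma$ of full measure such that all pairs in $\Gamma^<\times\Gamma$ with equal endpoints are good.

For a good pair, define $d_\gamma$ as in the proof of Theorem \ref{thm:main}. If $d_\gamma>0$ on a set of positive measure, then (i) fails. Otherwise $d_\gamma=0$ a.e.\ and $\Delta_\gamma=0$. The corresponding function $d_{\tilde\gamma}$ then has average $\Delta_{\tilde\gamma}\ge0$, so it is nonnegative on a set of positive measure, and (ii) fails.
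\end{proof}

\end{document}
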